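\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\title{The pentagram map, unlabeled polygons, and real spectral curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The pentagram map replaces a convex polygon $P$ with the polygon $P'$ cut out by its shortest diagonals. A.\,Izosimov proved that if $P$ has an odd number of vertices and some projective transformation takes each vertex of $P$ to the opposite vertex of $P'$, then $P$ is a Poncelet polygon. We find exactly when the condition on the vertices can be dropped: all convex $n$-gons projectively equivalent to their pentagram image are Poncelet if and only if $n$ is odd and $n\le 17$. For every odd $n\ge 19$ there is a convex non-Poncelet $n$-gon which is even similar to its pentagram image. For large odd $n$ we also list all correspondences between vertices which force the Poncelet property. The proofs use harmonic measure on a real spectral curve, theta functions, and a variation of branch points.
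\end{abstract}

\tableofcontents

\section{Introduction}

The diagonals of a convex pentagon cut out a smaller pentagon, and A.\,Clebsch \cite{Cl} showed that the two are projectively equivalent. More generally, let $P$ be a strictly convex $n$-gon, $n\ge5$, with vertices $v_k$, $k\in\Z/n\Z$. Its image under the \emph{pentagram map} of R.\,Schwartz \cite{S92} is the convex $n$-gon $P'$ with vertices
\[
v_k':=(v_{k-1}v_{k+1})\cap(v_kv_{k+2}).
\]
For which $P$ is $P'$ projectively equivalent to $P$? An equivalence takes adjacent vertices to adjacent ones, so it induces one of $2n$ correspondences, or \emph{labelings}. We say that $P$ is \emph{$m$-fixed} if some projective transformation takes $v_k$ to $v'_{k+m}$ for all $k$. We say that $P$ is \emph{reversed} if, for some $m$, a projective transformation takes $v_k$ to $v'_{m-k}$ for all $k$.

One labeling is well understood. If $n$ is odd and $m=(n-1)/2$, then $v'_{k+m}$ is opposite to $v_k$. Call a polygon \emph{Poncelet} if its vertices lie on a conic and its sides touch a conic. Then
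\begin{equation}\label{SI}
\text{a convex $n$-gon with odd $n$ is $\tfrac{n-1}{2}$-fixed if and only if it is Poncelet.}
\end{equation}
The ``if'' part is due to Schwartz \cite{S07}, and the ``only if'' part is the main result of A.\,Izosimov \cite{Iz}. Remark 1.2 of \cite{Iz} notes that for odd $n$ the $0$-fixed polygons are regular, and raises the problem of arbitrary labelings. To our knowledge that problem has remained open. Subsequent work deals with longer diagonals \cite{S21}, or with the Euclidean shape of projectively periodic orbits \cite{Zw}. Izosimov's theorem is often quoted with no mention of the labeling, see e.g.\ \cite{BGRT,S21}. Our main result says for which $n$ this stronger statement is true.

\begin{theorem}\label{thmA}
For $n\ge5$ the following are equivalent.
\begin{enumerate}
\item Every convex $n$-gon which is projectively equivalent to its pentagram image, with any labeling, is Poncelet.
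\item The number $n$ is odd and $n\le17$.
\end{enumerate}
\end{theorem}

The counterexamples for even $n$ are elementary, so the substance of the theorem is the odd case. One may also ask which individual labelings force the Poncelet property. Together with \eqref{SI}, the next theorem answers this for all large odd $n$.

\begin{theorem}\label{thmB}
Let $n\ge5$ be odd.
\begin{enumerate}
\item Every reversed convex $n$-gon is Poncelet.
\item If $m\in\{-2,-1,0,1\}$, then every $m$-fixed convex $n$-gon is projectively regular.
\item There is an absolute constant $n_0$ such that if $n\ge n_0$ and $m\not\equiv-2,-1,0,1,\frac{n-1}2\pmod n$, then some $m$-fixed convex $n$-gon is not Poncelet.
\end{enumerate}
\end{theorem}

For odd $n$, the counterexamples in both theorems come from one construction.

\begin{definition}
A pair $(p,q)$ of positive integers is \emph{$m$-admissible} if $p+q<n/2$ and $mp+(m+1)q\equiv0\pmod n$.
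\end{definition}

Put
\[
R(\beta,\delta):=\frac{\sin(2\beta+\delta)\sin(\beta+2\delta)}{\sin\beta\,\sin\delta},\qquad A_n:=1+2\cos\frac{2\pi}n,
\]
so that $R(\pi/n,\pi/n)=A_n^2$.

\begin{theorem}\label{thmC}
Let $n$ be odd, and let $(p,q)$ be an $m$-admissible pair with
\begin{equation}\label{crit}
R(\pi p/n,\pi q/n)>A_n^2.
\end{equation}
Then there is a convex non-Poncelet $n$-gon with vertices $v_k\in\C$ such that $v'_{k+m}=\nu v_k$ for some $\nu\in\C^*$ and all $k$.
\end{theorem}

For the pair $(1,3)$, inequality \eqref{crit} reduces to $2\cos(6\pi/n)>1$, that is, to $n>18$. For instance, there is a $4$-fixed convex $19$-gon which is not Poncelet.

\begin{remark}
Our proof gives no explicit value of $n_0$. We also do not claim that Theorem~\ref{thmC} produces all non-Poncelet fixed polygons.
\end{remark}

The proofs go as follows. Reversed polygons and even $n$ are treated by elementary means in Section~\ref{sec:elem}. For an $m$-fixed polygon we start, as in \cite{Iz}, from a pair of commuting difference operators and their spectral curve. The involution which bounds the genus of that curve in \cite{Iz} is not available for general $m$, and we use the real structure in its place. In Section~\ref{sec:curve} we show that a spectral curve of genus $g$ has $g+1$ real ovals, and that harmonic measure attaches an $m$-admissible pair to each oval but one. Genus zero corresponds to the regular polygon.

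After describing curves of genus zero and one in Section~\ref{sec:models}, we prove Theorem~\ref{thmC} in Section~\ref{sec:C}. An admissible pair gives a one-parameter family of elliptic curves, and \eqref{crit} guarantees that for one of them the polygon closes up. Theorem~\ref{thmB} follows by equidistribution (Section~\ref{sec:B}). Finally, in Section~\ref{sec:A} we take $n\le17$ and $m\not\equiv(n-1)/2$. We exclude genus two and higher by algebraic arguments, and genus one by shrinking an oval to a point.

\section{Background results: corner invariants and difference operators}

Here we fix notation and recall facts from \cite{S08,OST} and \cite[Sections 2, 3]{Iz}. We use the cross-ratio $[t_1,t_2,t_3,t_4]=\frac{(t_1-t_2)(t_3-t_4)}{(t_1-t_3)(t_2-t_4)}$. The \emph{corner invariants} of $P$ are
\[
x_k:=[v_{k-2},\,v_{k-1},\,(v_{k-2}v_{k-1})\cap(v_kv_{k+1}),\,(v_{k-2}v_{k-1})\cap(v_{k+1}v_{k+2})]
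\]
and the numbers $y_k$ obtained by replacing each $v_{k+j}$ with $v_{k-j}$. They determine $P$ up to a projective transformation, and lie in $(0,1)$ when $P$ is convex. Passing to the dual polygon shifts the sequence $\dots,x_k,y_k,x_{k+1},\dots$ by one place. The corner invariants of $P'$ are
\begin{equation}\label{pent}
x_k'=x_k\frac{1-x_{k-1}y_{k-1}}{1-x_{k+1}y_{k+1}},\qquad y_k'=y_{k+1}\frac{1-x_{k+2}y_{k+2}}{1-x_ky_k}.
\end{equation}

Let $T$ be the shift of sequences, $(T\xi)_k=\xi_{k+1}$. Given a convex polygon in $\R^2$, put $V_k:=(v_k,1)\in\R^3$. For any $r\in\Z$ the sequence $V$ is annihilated by an $n$-periodic operator
\begin{equation}\label{ops}
\D=\D_l+\D_r,\qquad \D_l=aT^r+bT^{r+1},\qquad \D_r=cT^{r+2}+dT^{r+3},
\end{equation}
which is unique up to left multiplication by a sequence. (The subscripts in $\D_l,\D_r$ stand for ``left'' and ``right''.) The kernel of $\D$ consists of the sequences $\ell(V_k)$ with $\ell$ linear. By convexity one can take
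\begin{equation}\label{signs}
a_k,c_k>0,\qquad b_k,d_k<0.
\end{equation}
The operator $T^n$ acts on the kernels of $\D_l$ and $\D_r$ by the numbers $z_l=\prod_{k=1}^n a_k/|b_k|$ and $z_r=\prod_{k=1}^n c_k/|d_k|$. One has $z_l/z_r=\prod x_ky_k$, so $0<z_l<z_r$.

\section{Two elementary cases: reversed polygons and even $n$}\label{sec:elem}

This section deals with the two cases which need nothing beyond \eqref{pent}.

\begin{proposition}\label{rev}
A reversed convex polygon is Poncelet.
\end{proposition}

\begin{proof}
Let $\Phi(v_k)=v'_{m-k}$. Then $\Phi(v_k')=v''_{m-1-k}$, so $P'$ is reversed too, and $\Phi^2(v_k)=v''_{k-1}$. By \eqref{pent}, $y_k'x'_{k+1}=x_{k+1}y_{k+1}$. The same identity for $P'$ reads $y_kx_{k+1}=x_k'y_k'$. Hence $x_k'/y_k=x_{k+1}/y_k'$ is independent of $k$. Since reversal swaps the two kinds of corner invariants, $\prod x_k'=\prod y_k$. Therefore $x_k'=y_k$ and $y_k'=x_{k+1}$.

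Denote the sequence $\dots,x_k,y_k,x_{k+1},\dots$ by $(t_j)$. Writing out $x_k'=y_k$ for both $P$ and $P'$, we find that
\[
E_j:=t_{j+1}(1-t_{j+2}t_{j+3})-t_j(1-t_{j-2}t_{j-1})=0
\]
for all $j$. Let $J_j:=(1-t_j)(1-t_{j+1}t_{j+2})-(1-t_{j+1})(1-t_{j-1}t_j)$. Expanding both sides, one checks the identity
\[
t_j(1-t_{j+1})J_{j-1}+(1-t_jt_{j+1})J_j+t_{j+1}(1-t_j)J_{j+1}=(1-t_j)(1-t_{j+1})E_j.
\]
The three coefficients on the left are positive, and the middle one exceeds the sum of the other two by $(1-t_j)(1-t_{j+1})>0$. Taking $j$ with maximal $|J_j|$, we get $J\equiv0$.

Now let $\tau_{-2},\dots,\tau_2$ be the parameters of $v_{k-2},\dots,v_{k+2}$ on the conic through these points. Projecting from $v_{k\pm1}$ gives $x_k=[\tau_{-2},\tau_{-1},\tau_0,\tau_2]$ and $y_k=[\tau_{-2},\tau_0,\tau_1,\tau_2]$, whence (cf.\ \cite{ST})
\[
\frac{1-x_k}{1-x_ky_k}=1-[\tau_{-2},\tau_{-1},\tau_0,\tau_1],\qquad \frac{1-y_k}{1-x_ky_k}=1-[\tau_{-1},\tau_0,\tau_1,\tau_2].
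\]
So, for $t_j=y_k$, the equation $J_j=0$ says that $v_{k-1},\dots,v_{k+2}$ have the same cross-ratio on the conic through $v_{k-2}$ as on the conic through $v_{k+3}$. A conic through four points is determined by their cross-ratio on it, so all vertices lie on one conic. The remaining equations $J_j=0$ say the same about the dual polygon.
\end{proof}

For even $n$ we use polygons with $n/2$-fold symmetry. Such polygons play a similar exceptional role for longer diagonals \cite{S21}.

\begin{proposition}\label{even}
For every even $n\ge6$ there is a $0$-fixed convex $n$-gon which is not Poncelet.
\end{proposition}

\begin{proof}
Let $v_k=e^{2\pi\ii k/n}$ for even $k$ and $v_k=e^{\zeta+2\pi\ii k/n}$ for odd $k$, where $\zeta\in\C$ is small. This polygon is convex with $2$-periodic corner invariants, so $x_k'=x_k$ and $y_k'=y_{k+1}$. Up to similarity, shifting the labels by one changes $\zeta$ to $-\zeta$. Thus $y_0-y_1$ is an odd function of $\zeta$, and it vanishes somewhere on every small circle centered at $0$. The corresponding polygon is $0$-fixed. If it were Poncelet, both conics would be invariant under a rotation of order $n/2\ge3$. They would then be concentric circles, forcing $\zeta=0$.
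\end{proof}

\section{The spectral curve}\label{sec:curve}

From now on $n$ is odd. Throughout this section $P$ is an $m$-fixed convex $n$-gon, and $r:=-m-2$. We construct the spectral curve of $P$, describe its real part, and record what it means for the curve that $P$ is closed and convex.

\subsection{Commuting operators and marked points}

The first statement and its proof are those of \cite[Proposition 4.2]{Iz}, with a different shift of indices.

\begin{proposition}
The operator \eqref{ops} can be chosen so that \eqref{signs} holds and $\D_l\D_r=\D_r\D_l$.
\end{proposition}

\begin{proof}
The vector $(\D_lV)_k=-(\D_rV)_k$ lifts the point $(v_{k+r}v_{k+r+1})\cap(v_{k+r+2}v_{k+r+3})$. The equivalence $v_j\mapsto v'_{j+m}$ takes this point to $v_k$. So, after multiplying $\D$ by a periodic sequence, we have $\D_lV=MV=-\D_rV$ with a constant matrix $M$. Then $[\D_l,\D_r]V=0$. The commutator involves only three consecutive powers of $T$, and three consecutive $V_k$ are independent, so it vanishes. The numbers $a_k,-b_k,c_k,-d_k$ have a common sign $\epsilon_k$. The relation $a_kc_{k+r}=c_ka_{k+r+2}$ shows that $\epsilon_k$ is $2$-periodic. As $n$ is odd, it is constant, and we may assume that it is positive.
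\end{proof}

Let $\chi(z,s)$ be the determinant of $(\D_l+s\D_r)T^{-r}$ on the $n$-dimensional space of complex sequences with $T^n\xi=z\xi$. A term of this determinant is a choice of one of $a_k,b_k,sc_k,sd_k$ in each row. If it contributes to $z^is^j$, then the corresponding shifts $0,1,2,3$ add up to $ni$, so $2j\le ni\le 2j+n$. It follows that the Newton polygon of $\chi$ is the parallelogram with vertices $(0,0)$, $(1,0)$, $(3,n)$, $(2,n)$, each vertex coming from a single term. Its sides are primitive. A factorization of $\chi$ would therefore contain a factor $z-z_0$. The coefficients of $s^0$ and $s^n$ would then give $z_l=z_0=z_r$, which is false. So $\chi$ is irreducible.

The \emph{spectral curve} $\Gamma$ is the compact Riemann surface of $\chi=0$; cf.\ \cite{So} and \cite[Section~5]{Iz}. The four sides of the parallelogram give four points $Z_\pm,S_\pm\in\Gamma$, with
\begin{equation}\label{div}
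(z)=nZ_+-nZ_-,\qquad (s)=S_++2Z_--S_--2Z_+,\qquad z(S_+)=z_l,\quad z(S_-)=z_r.
\end{equation}
Complex conjugation acts on $\Gamma$, and these four points belong to its fixed set $\Gamma_\R$.

For generic $s$, the operator $T^n$ has three distinct eigenvalues on the kernel of $\D_l+s\D_r$. Its eigenvector $\xi$ is thus a meromorphic function on $\Gamma$, defined up to a scalar factor. Near any point other than $Z_\pm$ it can be normalized to be finite and non-zero. Put
\[
f_k:=\xi_{k+1}/\xi_k,\qquad\text{so that}\qquad f_{k+n}=f_k,\quad f_1\cdots f_n=z.
\]
These are real meromorphic functions. They are well defined and non-constant, because the three eigenvectors span the kernel, in which $\xi_k,\xi_{k+1}$ are arbitrary. Note that $\Gamma$ and $f_k$ do not depend on $m$.

By commutativity, $\D_l\xi=\mu_l\xi$ and $\D_r\xi=\mu_r\xi$ with $\mu_l=-s\mu_r$. Away from $Z_\pm$ the functions $\mu_l,\mu_r$ are holomorphic, and they have no common zeros there since $z_l\ne z_r$. So, away from $Z_\pm$, the only zero of $\mu_l$ is $S_+$, the only zero of $\mu_r$ is $S_-$, and both are simple.

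\subsection{The real part}

The operator $\D_l-\mu_l$ is a Kasteleyn operator of a honeycomb dimer model, and the picture below is modeled on the theory of Harnack spectral curves \cite{KOS,KO}. In our setting it has a short direct proof, of variation-diminishing type.

\begin{lemma}\label{half}
The set $\Gamma_+:=\{\Im f_k>0\}$ does not depend on $k$. It is one of the two components of $\Gamma\setminus\Gamma_\R$, and all zeros and poles of $f_k$ are real and simple.
\end{lemma}

\begin{proof}
Take a point at which $\mu_l$ and all $\xi_k$ are finite and non-zero, and no $f_k$ is real. Such points are dense. For $\eta_k:=(-1)^k\xi_k$ we have
\[
\zeta_k:=(-1)^r\mu_l\eta_k=a_k\eta_{k+r}+|b_k|\eta_{k+r+1},
\]
so $\zeta_k$ lies strictly inside the angle between $\eta_{k+r}$ and $\eta_{k+r+1}$. Unsigned angles satisfy
\[
\angle(\zeta_k,\zeta_{k+1})\le\angle(\zeta_k,\eta_{k+r+1})+\angle(\eta_{k+r+1},\zeta_{k+1}),
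\]
with strict inequality if $\Im f_{k+r}$ and $\Im f_{k+r+1}$ have opposite signs. But summed over a period, both sides equal $\sum\angle(\eta_k,\eta_{k+1})$. So all $\Im f_k$ have the same sign on a dense set. As the $f_k$ are open maps, they have the same preimages of the upper half-plane, of the lower one, and of $\R\cup\infty$.

The last preimage contains $\Gamma_\R$ and has no isolated points. On it $z$ and $s$ are real, being real rational expressions in the $f_k$. Since $(z,s)$ is injective outside a finite set, this preimage equals $\Gamma_\R$. In particular it is smooth, so $f_k$ has no critical points on it. It remains to recall that $\Gamma\setminus\Gamma_\R$ has at most two components.
\end{proof}

By the lemma and \eqref{div}, every $f_k$ has a zero at $Z_+$ and a pole at $Z_-$. Using principal branches, define three holomorphic maps from $\Gamma_+$ to the upper half-plane:
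\[
\lambda:=\prod_{k=1}^nf_k^{1/n},\qquad \lambda_l:=\prod_{k=1}^n(|b_k|f_{k+r}-a_k)^{1/n},\qquad \lambda_r:=\prod_{k=1}^n(|d_k|f_{k+r+2}-c_k)^{1/n}.
\]
Then
\begin{equation}\label{mus}
z=\lambda^n,\qquad \mu_l=-\lambda^r\lambda_l,\qquad \mu_r=-\lambda^{r+2}\lambda_r.
\end{equation}
Indeed, multiplying the equations $(\D_l\xi)_k=\mu_l\xi_k$ over a period gives the second identity up to a root of unity. That root is $1$, as one sees at real points near $Z_-$ where all $f_k$ are large and positive. The third identity is similar.

Let $O_0$ be the component of $\Gamma_\R$ containing $Z_-$. Call the other components \emph{inner ovals}. A bounded harmonic function on $\Gamma_+$ will be called \emph{balanced} if on each inner oval it is constant and has zero flux. By the Hopf lemma, a non-constant balanced function cannot attain its infimum or supremum on an inner oval. So balanced functions obey the strong maximum principle with respect to $O_0$ alone.

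\begin{proposition}\label{planar}
The points $Z_+,S_+,S_-,Z_-$ lie on $O_0$ in this cyclic order, and $\lambda$ maps $O_0$ diffeomorphically onto $\R\cup\infty$. The domain $\Gamma_+$ is planar, so the number of inner ovals is the genus $g$ of $\Gamma$.
\end{proposition}

\begin{proof}
Since $\lambda^n$ is real on $\Gamma_\R$, the function $\arg\lambda$ is locally constant on $\Gamma_\R\setminus\{Z_\pm\}$. At $Z_\pm$ it jumps between $0$ and $\pi$. Hence $Z_+\in O_0$, and $\lambda$ is real on $O_0$. By the Hopf lemma it has no critical points there, and it has one zero, so it is a diffeomorphism. As $\log\lambda$ is single-valued, $\arg\lambda$ is balanced, and the inner ovals are mapped to radial segments in the upper half-plane. By the argument principle, every other value in the upper half-plane is taken once. Thus $\lambda$ embeds $\Gamma_+$ in the plane.

Likewise, by \eqref{mus}, $\arg\lambda_l$ is locally constant on $\Gamma_\R$ except for jumps between $0$ and $\pi$ at $S_+$ and $Z_-$. So $S_+\in O_0$, and similarly $S_-\in O_0$. The order is given by $0<z_l<z_r$.
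\end{proof}

The four points cut $O_0$ into arcs
\[
I_\alpha=(Z_-,Z_+),\quad I_\beta=(Z_+,S_+),\quad I_\gamma=(S_+,S_-),\quad I_\delta=(S_-,Z_-).
\]
Each of the balanced functions
\[
\alpha:=\arg\lambda,\quad\beta:=\arg\lambda_l-\arg\lambda,\quad\gamma:=\arg\lambda_r-\arg\lambda_l,\quad\delta:=\pi-\arg\lambda_r
\]
equals $\pi$ on the arc bearing its name and $0$ on the other three. So these functions are positive on $\Gamma_+$ and on the inner ovals. Their sum is $\pi$, and \eqref{mus} gives
\begin{equation}\label{args}
\arg s=\beta+\delta-\alpha.
\end{equation}

\begin{proposition}\label{types}
On each inner oval $s$ is positive, and
\[
(\alpha,\beta,\gamma,\delta)=\tfrac\pi n\,(p+q,\ p,\ n-2p-2q,\ q)
\]
for an $m$-admissible pair $(p,q)$, which we call the \emph{type} of the oval. The types of two different ovals are not proportional.
\end{proposition}

\begin{proof}
On an inner oval $s$, $z$, $\mu_l$ are real. The value of \eqref{args} lies in $(-\pi,\pi)$, so it is zero. By \eqref{mus}, both $n\alpha$ and $(r+1)\alpha+\beta=-m\beta-(m+1)\delta$ belong to $\pi\Z$. Together with the positivity of $\beta,\gamma,\delta$, this proves the first claim.

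Let $O_1,\dots,O_g$ be the inner ovals. Let $\omega_j$ be the harmonic function which vanishes on $O_0$, is constant on each inner oval, and has flux $1$ through $O_j$ and flux $0$ through the other inner ovals. By Green's formula, its fluxes through $I_\alpha,I_\beta,I_\delta$ are $-1/\pi$ times the values of $\alpha,\beta,\delta$ on $O_j$. If $O_1$ and $O_2$ had proportional types, a non-trivial combination $\omega$ of $\omega_1,\omega_2$ would have zero flux through these three arcs. Its normal derivative would vanish at least once on each of them, and at least twice on each of $O_3,\dots,O_g$. Then $\partial\omega$ would extend by reflection to a non-zero holomorphic differential with at least $2g-1$ zeros, which is impossible.
\end{proof}

\subsection{Closedness and convexity}

\begin{proposition}\label{closed}
Let $m\not\equiv(n-1)/2$. Then there are points $W_0\in I_\gamma$ and $W\in\Gamma_+$ with
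\[
s(W_0)=s(W)=1,\qquad \lambda(W_0)=1,\qquad\lambda(W)=e^{2\pi\ii/n}.
\]
\end{proposition}

\begin{proof}
Since $T^n$ is the identity on the kernel of $\D$, we have $z-1=O(s-1)$ near every point with $s=1$. The function $s$ takes all positive values on $I_\gamma$ and is negative on the other arcs. So $O_0$ contains exactly one point $W_0$ with $s=1$, and $\lambda(W_0)=1$. As $z$ is a local coordinate at $W_0$, this is a simple zero of $s-1$. Hence $s-1$ has another zero $W$, which we may take in $\Gamma_+$ or on an inner oval. We have $\xi_k(W)=\ell(V_k)$ for a non-zero complex linear function $\ell$.

By convexity, a real linear function which vanishes at no vertex changes sign at most twice along $P$. Suppose that $W$ lies on an oval of type $(p,q)$. At generic nearby points of that oval, $\xi$ is real and has $n\alpha/\pi=p+q$ sign changes per period. Since $\ell$ vanishes at two vertices at most, the same signs are realized by a perturbation of $\ell$. So $p=q=1$. But $(1,1)$ is admissible only for $m\equiv(n-1)/2$.

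Thus $W\in\Gamma_+$. All $\arg f_k(W)$ lie in $(0,\pi)$, so for generic $\vartheta$ the sequence $\Re(e^{\ii\vartheta}\xi_k(W))$ has $n\alpha(W)/\pi$ sign changes per period. This number is positive and even, so it is $2$.
\end{proof}

\begin{corollary}\label{genus0}
If $m\not\equiv(n-1)/2$ and $g=0$, then $P$ is projectively regular.
\end{corollary}

\begin{proof}
The functions $\arg f_k$ take values in $[0,\pi]$, and their average $\alpha$ equals $0$ or $\pi$ on $\partial\Gamma_+=O_0$. So they all equal $\alpha$, and $f_k/\lambda$ is constant. Normalizing $\xi_0=1$, we get $\xi_k(W)=e^{2\pi\ii k/n}\xi_k(W_0)$. In the basis $\xi(W_0),\Re\xi(W),\Im\xi(W)$ of the kernel of $\D$, the polygon is regular.
\end{proof}

\section{Explicit models in genus zero and one}\label{sec:models}

The functions $\alpha,\beta,\gamma,\delta$ make sense on any disk or annulus with four marked points on one boundary circle, and so do $\lambda$ and $s$, up to positive factors. We need formulas for them in both cases.

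\subsection{The rational model}\label{ss:rat}

Take the upper half-plane with coordinate $X$, and put $Z_+,S_+,S_-,Z_-$ at $0,A^{-1},A,\infty$, where $A>1$. We denote the four harmonic functions by $\alpha^\circ,\beta^\circ,\gamma^\circ,\delta^\circ$. They are the angles subtended by the arcs at $X$. One can take $\lambda=X$ and
\[
s=s_A(X):=\frac{1-AX}{X^2(X-A)}.
\]
The reflection $X\mapsto1/\bar X$ preserves $\alpha^\circ$, swaps $\beta^\circ$ with $\delta^\circ$, and takes $s_A$ to $1/\bar s_A$.

Let $C_A$ be the subset of the open upper half-plane where $s_A>0$, that is, where $\alpha^\circ=\beta^\circ+\delta^\circ$. By the law of sines, $\sin(\alpha^\circ+\beta^\circ)/\sin\beta^\circ=A|X|$ and $\sin(\alpha^\circ+\delta^\circ)/\sin\delta^\circ=A/|X|$. Therefore
\begin{equation}\label{RA}
R(\beta^\circ,\delta^\circ)=A^2\ \text{ on }C_A,\qquad\text{and}\qquad \beta^\circ<\delta^\circ\iff|X|>1.
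\end{equation}
The equation $s_A=1$ reads
\begin{equation}\label{cubic}
(X-1)(X^2-(A-1)X+1)=0.
\end{equation}
Since $|s_A|=1$ on the unit circle, $C_A$ does not meet that circle when $A\ge3$.

Let $A<3$. The critical points of $s_A$ in $\C^*$ solve $2AX^2-(A^2+3)X+2A=0$ and are not real. So each $s>0$ has one real preimage $X_0(s)\in(A^{-1},A)$, which increases with $s$, and one preimage $X(s)\in C_A$. Both the three preimages and their reciprocals add up to $A$, which gives $4\cos^2\alpha^\circ(X(s))=(A-X_0)(A-X_0^{-1})$. Hence
\begin{equation}\label{valley}
\alpha^\circ(X(s))\text{ is an increasing function of }|\log s|,\text{ with minimum }\arccos\tfrac{A-1}2.
\end{equation}

\subsection{The elliptic model}\label{ss:ell}

Take the annulus $\{0<\Im u<H\}/\pi\Z$, with $O_0=\R/\pi\Z$. Its double is $\C/(\pi\Z+2\ii H\Z)$. The value of a balanced function on the inner oval is its mean over $O_0$. So the values $\alpha_1,\beta_1,\delta_1$ of $\alpha,\beta,\delta$ on the inner oval are the lengths of $I_\alpha,I_\beta,I_\delta$. Assume that $\alpha_1=\beta_1+\delta_1$, and put $\varepsilon:=(\beta_1-\delta_1)/2$. We place the marked points at
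\[
Z_\pm=\pm\alpha_1/2,\qquad S_+=\varepsilon+\alpha_1,\qquad S_-=\pi+\varepsilon-\alpha_1.
\]
Let $\theta=\theta_1$ and $\theta_4$ be the Jacobi theta functions with nome $e^{-2H}$, as in \cite[Chapter XXI]{WW}. Recall that $\theta$ is odd and positive on $(0,\pi)$, that $\theta_4$ is positive and $\pi$-periodic on $\R$, and that $\theta(y+\ii H)=\ii e^{H/2-\ii y}\theta_4(y)$. Comparing boundary arguments, we see that one can take
\begin{equation}\label{thetas}
\lambda(u)=\frac{\theta(u-Z_+)}{\theta(u-Z_-)},\qquad s(u)=\frac{\theta(u-S_+)}{\lambda(u)^2\,\theta(S_--u)}.
\end{equation}
The function $s$ is elliptic of order three, and the three points in any of its level sets add up to $\varepsilon$ modulo periods. The function $\lambda$ increases on $(Z_+,Z_-+\pi)$, and $\lambda(\pi/2)=1$. Put $\psi:=\theta_4'/\theta_4$.

\begin{lemma}\label{rect}
Let $u=\rho+\ii\eta$ with $0<\rho<\pi/2$ and $0<\eta<H$.
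\begin{enumerate}
\item If $\rho>Z_+$, then $\lambda(\rho)<|\lambda(u)|<1$.
\item If $\rho\ge\pi/4$, then $\Im\psi(u)<0$, and $\Re\psi(u)>\psi(y)$ for all $y\in[\rho,\pi]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $\lambda'/\lambda$ and $\psi'$ are real, even, and elliptic of order two. So they are real M\"obius functions of $\wp$, and their imaginary parts do not vanish in our open rectangle. Looking near the poles, we see that both imaginary parts are negative. Thus $|\lambda|$ and $\Re\psi$ increase with $\eta$, while $\Im\psi$ decreases with $\rho$. By the product formula, on a horizontal line $|\theta(u)|$ increases with the distance from $\Re u$ to $\pi\Z$. This gives $|\lambda(u)|<1$ and proves the first statement.

The expansion $\psi(u)=2\sum_{j\ge1}\sin 2ju/\sinh2jH$ gives
\[
\Im\psi(\tfrac\pi4+\ii\eta)=2\sum_{j\ge1}(-1)^j\frac{\sinh4j\eta}{\sinh4jH}<0,
\]
since the terms decrease in absolute value. So $\Im\psi<0$ for $\rho\ge\pi/4$. Letting $\eta\to0$, we find that $\psi$ is non-increasing on $[\pi/4,\pi/2]$. Also $\psi\ge0$ on $[0,\pi/2]$ and $\psi\le0$ on $[\pi/2,\pi]$. Hence $\Re\psi(u)>\psi(\rho)\ge\psi(y)$.
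\end{proof}

\section{Proof of Theorem \ref{thmC}: polygons similar to their pentagram image}\label{sec:C}

Let $(p,q)$ be as in Theorem~\ref{thmC}. Note that $p\ne q$, since $R(\beta,\beta)=(1+2\cos2\beta)^2$. We use the elliptic model with $\beta_1=\pi p/n$ and $\delta_1=\pi q/n$, so that $2\pi/n<\alpha_1<\pi/2$. We first choose $H$ so that the curve has points as in Proposition~\ref{closed}, and then write down the polygon.

\subsection{Choice of the elliptic curve}

\begin{proposition}\label{choice}
For some $H>0$ there are $u_0\in I_\gamma$ and $u_1$ with $0<\Im u_1<H$ such that $s(u_1)=s(u_0)$ and $\lambda(u_1)=e^{2\pi\ii/n}\lambda(u_0)$.
\end{proposition}

\begin{proof}
The function $\lambda^n$ is elliptic. Its product over a level set $\{u_0,u_1,u_2\}$ of $s$ is a rational function of $s$, with the same divisor as $s^{-n}$. Letting $s\to0$ in \eqref{thetas}, we find the constant:
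\[
|s\,\lambda(u_0)\lambda(u_1)\lambda(u_2)|=K:=\theta(\beta_1)/\theta(\delta_1).
\]
The argument $2\alpha+\beta+\delta$ of $\lambda^3s$ vanishes on $I_\gamma$ and is positive in the annulus. So $\lambda^3s$ increases from $0$ to $\infty$ along $I_\gamma$. Let $u_0\in I_\gamma$ be the point where $\lambda^3s=K$. Equivalently, $|\lambda(u_1)\lambda(u_2)|=\lambda(u_0)^2$.

The points $u_1,u_2$ are either both on $I_\gamma$, or both on the inner oval, or non-real and conjugate. Take $0\le\Im u_1\le H$ and put $\phi(H):=\alpha(u_1)$. This is a continuous function of $H$. It equals $0$ in the first case and $\alpha_1$ in the second, while in the third case $\lambda(u_1)=e^{\ii\phi}\lambda(u_0)$. So it is enough to show that $\phi$ takes the value $2\pi/n$.

As $H\to\infty$, the function $\theta$ in \eqref{thetas} turns into the sine. We get the rational model, with $X$ proportional to $\lambda$ and $A^2=\lambda(S_-)/\lambda(S_+)=R(\beta_1,\delta_1)$. The points $u_0,u_1,u_2$ tend to the roots of \eqref{cubic}. By \eqref{crit} we have $A>A_n$, so these roots have arguments less than $2\pi/n$ in absolute value. (In particular, they correspond to finite values of $u$.) Thus $\phi(H)<2\pi/n$ for large $H$.

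Now let $H\to0$. Let $h$ be the $\pi$-periodic function equal to $y(\pi-y)/2$ on $[0,\pi]$. By Poisson summation,
\[
\theta(y)=\sqrt{\tfrac{\pi}{2H}}\sum_{j\in\Z}(-1)^je^{-(y-\pi/2-j\pi)^2/2H},
\]
and $\theta_4$ is the same sum without signs. So $H\log|\theta|$ and $H\log\theta_4$ tend to $h-\pi^2/8$, locally uniformly on $\R\setminus\pi\Z$ and on $\R$ respectively. Hence, locally uniformly on $I_\gamma$,
\[
H\log s\to-2\alpha_1\varepsilon,\qquad H\log(\lambda^3s/K)\to3\alpha_1(u-\tfrac\pi2-\varepsilon)-\varepsilon(\pi-2\alpha_1).
\]
The arc $I_\gamma$ has midpoint $\frac\pi2+\varepsilon$ and length $\pi-2\alpha_1$, and $|\varepsilon|<\alpha_1/2$. So the second limit vanishes at an interior point of $I_\gamma$. The point $u_0$ tends to that point, and $H\log s(u_0)\to-2\alpha_1\varepsilon$. On the inner oval we get
\[
H\log s(Z_++\ii H)\to-2\alpha_1\varepsilon+\pi\beta_1,\qquad H\log s(Z_-+\ii H)\to-2\alpha_1\varepsilon-\pi\delta_1.
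\]
Therefore, for small $H$, the value $s(u_0)$ is taken on the inner oval, and $\phi(H)=\alpha_1>2\pi/n$.
\end{proof}

\subsection{Construction of the polygon}

Fix $H,u_0,u_1$ as in Proposition~\ref{choice}. Consider the Baker--Akhiezer function (cf.\ \cite{Kr})
\[
\xi_k(u):=\lambda(u)^k\,\theta_4(u+k\alpha_1),
\]
and let $P$ be the closed $n$-gon with vertices
\begin{equation}\label{vert}
v_k:=\frac{\xi_k(u_1)}{\xi_k(u_0)}=e^{2\pi\ii k/n}\,\frac{\theta_4(u_1+k\alpha_1)}{\theta_4(u_0+k\alpha_1)}.
\end{equation}

\emph{The operators.} Let $r=-m-2$, and let $(S,j)$ be either $(S_+,r)$ or $(S_-,r+2)$. In both cases admissibility says that $S-Z_-+j\alpha_1\in\pi\Z$. So the three products of theta functions in the relation
\[
-\theta(u-S)\theta_4(u+k\alpha_1)=g_k\,\theta(u-Z_-)\theta_4(u+(k+j)\alpha_1)+h_k\,\theta(u-Z_+)\theta_4(u+(k+j+1)\alpha_1)
\]
have the same multipliers and belong to one two-dimensional space. The two on the right are independent, so the relation holds for suitable constants $g_k,h_k$. Setting $u=Z_\pm$ shows that these constants are $n$-periodic and that $g_k>0>h_k$. Multiplying by $\lambda^{k+j}/\theta(u-Z_-)$, we obtain operators $\D_l,\D_r$ as in \eqref{ops}, \eqref{signs} with $\D_l\xi=\mu_l\xi$ and $\D_r\xi=\mu_r\xi$, where
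\[
\mu_l=-\lambda^r\frac{\theta(u-S_+)}{\theta(u-Z_-)},\qquad\mu_r=-\lambda^{r+2}\frac{\theta(u-S_-)}{\theta(u-Z_-)},\qquad\mu_l+s\mu_r=0.
\]
Thus the lifts $V_k:=(\xi_k(u_1),\xi_k(u_0))\in\C\oplus\R$ of the points $v_k$ are annihilated by $\D_l+s(u_0)\D_r$.

\emph{Convexity.} The function $f_k=\xi_{k+1}/\xi_k$ is real and elliptic of order two, with one simple pole on each oval. So it takes real values only on the ovals. Near $Z_+$ it behaves like a positive multiple of $\lambda$, and hence it maps the annulus to the upper half-plane. We have $\sum_{k=1}^n\arg f_k=n\alpha$, because this holds modulo $2\pi$ and both sides vanish on $I_\gamma$. So the angles $\arg(v_{k+1}/v_k)=\arg f_k(u_1)$ lie in $(0,\pi)$ and add up to $2\pi$. This means that $P$ is simple and star-shaped. By \eqref{signs} and the recurrence for $V$, each determinant $\det(V_k,V_{k+1},V_{k+2})$ is a positive multiple of the preceding one. They are non-zero, since $P$ does not lie on a line. As $\xi_k(u_0)>0$, the polygon turns the same way at all vertices, so it is convex.

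\emph{Similarity.} The vector $(\D_lV)_k$ lifts the point $w_k:=(v_{k+r}v_{k+r+1})\cap(v_{k+r+2}v_{k+r+3})$. So $v_k=\nu w_k$ with $\nu=\mu_l(u_0)/\mu_l(u_1)$. By construction $w_k'=v_{k+r+2}=v_{k-m}$, and hence $v'_{k+m}=\nu v_k$.

\emph{The polygon is not Poncelet.} Up to positive factors, the functions $\lambda^n$ and $s$ map our elliptic curve to the spectral curve of $P$. This map is an isomorphism, since $s$ has degree three on both curves. It respects the real structures and the marked points, so the spectral curve has an inner oval of type $(p,q)$. If $P$ were Poncelet, it would be $\frac{n-1}2$-fixed by \eqref{SI}. By Proposition~\ref{types} the pair $(p,q)$ would be $\frac{n-1}2$-admissible, which means that $p=q$. This contradiction proves Theorem~\ref{thmC}.\qed

\section{Proof of Theorem \ref{thmB}: the list of rigid labelings}\label{sec:B}

The first statement is Proposition~\ref{rev}. For $m=-2,-1,0,1$, admissibility requires $n$ to divide $2p+q$, $p$, $q$, $p+2q$ respectively. All these numbers lie strictly between $0$ and $n$. So $g=0$ by Proposition~\ref{types}, and Corollary~\ref{genus0} gives the second statement.

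For the third statement, consider the open set
\[
\Omega:=\{(x,y): x,y>0,\ x+y<\tfrac12,\ R(\pi x,\pi y)>9\}\subset\R^2/\Z^2.
\]
Let $G_{n,m}\subset\R^2/\Z^2$ be the subgroup of order $n$ generated by $\frac1n(m+1,-m)$. A point of $G_{n,m}\cap\Omega$ has the form $\frac1n(p,q)$ with $(p,q)$ as in Theorem~\ref{thmC}. So, if the statement fails, there is a sequence of pairs $(n,m)$, with $n\to\infty$ and $m$ outside the five listed values, for which $G_{n,m}\cap\Omega=\varnothing$.

A character $(i,j)\in\Z^2$ is trivial on $G_{n,m}$ exactly when
\begin{equation}\label{char}
i(m+1)\equiv jm\pmod n.
\end{equation}
After passing to a subsequence, each $(i,j)$ satisfies \eqref{char} either for all large $n$ or for only finitely many. Those of the first kind form a subgroup $L\subset\Z^2$ of infinite index. By Weyl's criterion, the groups $G_{n,m}$ equidistribute in the annihilator $G$ of $L$, so $G\cap\Omega=\varnothing$. In particular $L\ne0$, and $G=\{ix+jy\in\Z\}$ for a generator $(i,j)$ of $L$.

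If $|i|\ge3$, then $G$ contains a line crossing the axis $y=0$ at $x=1/|i|$. This line meets $\Omega$, because $R\to+\infty$ at that point. So $|i|\le2$, and likewise $|j|\le2$. If $ij<0$ and $i\ne-j$, then the line $ix+jy=0$ meets $\Omega$ near the origin, because $(2x+y)(x+2y)>9xy$ for $x\ne y$. This leaves the cases where $(i,j)$ is $\pm1$ or $\pm2$ times one of
\[
(2,1),\quad(1,0),\quad(0,1),\quad(1,2),\quad(1,-1),\quad(1,1).
\]
In the first five cases \eqref{char} gives $m\equiv-2,-1,0,1,\frac{n-1}2$ respectively, and in the last case it has no solutions. This contradiction proves Theorem~\ref{thmB}.\qed

\section{Proof of Theorem \ref{thmA}: rigidity up to seventeen vertices}\label{sec:A}

Even $n$ are covered by Proposition~\ref{even}. For odd $n\ge19$, choose $m$ with $4m+3\equiv0\pmod n$, so that $(1,3)$ is $m$-admissible. With $c=2\cos(2\pi/n)$ we have
\[
R(\tfrac\pi n,\tfrac{3\pi}n)-A_n^2=\frac{(c^2+c-1)(c^3+c^2-2c-1)}{c+1}-(c+1)^2=\frac{c(c+2)(c^3-3c-1)}{c+1}.
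\]
This is positive, since $c^3-3c=2\cos(6\pi/n)>1$. So Theorem~\ref{thmC} provides a counterexample.

All convex pentagons are Poncelet. In view of \eqref{SI}, Proposition~\ref{rev} and Corollary~\ref{genus0}, it remains to prove the following: \emph{if $n$ is odd, $7\le n\le17$, and $m\not\equiv(n-1)/2$, then the spectral curve of an $m$-fixed convex $n$-gon has genus zero.} We keep these assumptions to the end of the section.

\subsection{The genus is at most one}

Reversing the order of the vertices replaces $m$ with $-1-m$, and for $m=0,1$ there are no admissible pairs. So we may assume that $2\le m\le(n-3)/2$. For $m\ge3$ the admissible pairs are listed in Table~\ref{tab}. They are found by reducing $(m+1)k$ modulo $n$ for each $k<n/2$, and keeping $(p,k-p)$ if the remainder $p$ satisfies $0<p<k$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|}\hline
$n$&$m=3$&$m=4$&$m=5$&$m=6$&$m=7$\\\hline
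9&none&&&&\\\hline
11&$(1,2)$&$(3,2)$&&&\\\hline
13&$(3,1)$&$(2,1),(4,2)$&$(4,1)$&&\\\hline
15&$(1,3)$&$(5,2)$&none&$(4,3)$&\\\hline
17&$(3,2)$&$(3,1),(6,2),(1,6)$&$(1,2),(2,4)$&$(1,4),(5,3)$&$(5,2)$\\\hline
\end{tabular}
\caption{The $m$-admissible pairs for $3\le m\le(n-3)/2$.}\label{tab}
\end{table}

We will use the following construction. Let $\ell=k_\alpha\alpha+k_\beta\beta+k_\gamma\gamma+k_\delta\delta$ be an integer combination which vanishes on all inner ovals. Since $\Gamma_+$ is planar, $\ell$ is the argument of a holomorphic function $G$ on $\Gamma_+$. By reflection, $G$ extends to a real meromorphic function on $\Gamma$. It is positive on the inner ovals, and
\[
(G)=(k_\alpha-k_\beta)Z_++(k_\beta-k_\gamma)S_++(k_\gamma-k_\delta)S_-+(k_\delta-k_\alpha)Z_-.
\]

\begin{proposition}
We have $g\le1$.
\end{proposition}

\begin{proof}
Suppose that $g\ge2$. By Proposition~\ref{types} and Table~\ref{tab}, one of the following three cases occurs. In the last two, $n=17$ and $g=2$.

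\smallskip\noindent\textbf{Case 1.} $m=2$. All admissible pairs satisfy $2p+3q=n$, so we can take $\ell=\delta-\gamma$. Then $(G)=S_++Z_--2S_-$ and $(G/s)=2Z_+-S_--Z_-$. A curve of genus at least two has at most one pencil of degree two. So $S_++Z_-$ and $S_-+Z_-$ are linearly equivalent, which is impossible as $S_+\ne S_-$.

\smallskip\noindent\textbf{Case 2.} The types are (a) $(3,1)$ and $(1,6)$, or (b) $(1,4)$ and $(5,3)$. Take $\ell=\alpha+2\beta-\gamma-\delta$ in case (a), and $\ell=\beta+\gamma-2\delta$ in case (b). Then $(G)=3S_\pm-Z_+-2Z_-$, with the upper sign in case (a), and $G<0$ on $I_\gamma$. Put $F:=1/s$.

Under the map $(F,G)$, the line at infinity pulls back to the divisor $Z_++S_++2Z_-$ of degree four. Since $\deg F=3$, the map is birational onto a real quartic. The line $F=0$ pulls back to $3Z_++S_-$. The line $G=0$ pulls back to $4S_+$ in case (a), and to $S_++3S_-$ in case (b). So the equation of the quartic is $FG\,((F-\kappa G)^2-L)+c_1G+c_2F^j=0$, where $\kappa\ne0$, $L$ is an affine function of $F,G$, and $j=0$ or $j=3$ respectively. We rewrite it as
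\begin{equation}\label{quartic}
(F-\kappa G)^2+\frac{c_1}F+c_2\frac{F^{j-1}}G-L=0.
\end{equation}
Near $Z_+$ the leading terms are $\kappa^2G^2$ and $c_1/F$, and $F<0$ at nearby real points. So $c_1>0$. Near $S_+$ the leading terms are $F^2$ and $c_2F^{j-1}/G$, and $F>0>G$ on $I_\gamma$. So $c_2>0$.

The functions $1/(FG)$ and $F^2/G$ are convex in the quadrant $F,G>0$, and the sum of the first two terms of \eqref{quartic} is strictly convex there. So a line contains at most two points of the quartic in this quadrant. But both inner ovals are mapped to closed curves in the quadrant, and a generic line crossing both of them contains at least four.

\smallskip\noindent\textbf{Case 3.} The types are $(6,2)$ and $(1,6)$. Take $\ell=\delta-2\gamma$, so that $(G)=2S_++Z_--3S_-$. Under $(1/s,1/G)$ the line at infinity pulls back to $2S_++2Z_-$. As before, this map is birational onto a quartic.

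By the maximum principle, the level set $\ell=-\pi$ is an arc from $S_+$ to $S_-$, which together with $I_\gamma$ bounds the region $\ell<-\pi$. The point $W$ of Proposition~\ref{closed} lies in this region, because $\delta(W)<2\pi/17$ and $\gamma(W)=13\pi/17$. The harmonic function $\arg s$ vanishes at $W$ and on $I_\gamma$, so it is negative somewhere on the arc. At the two ends of the arc it tends to $\pi/2$ and $\pi/3$. Hence it vanishes at two points of the arc. At these points $s$ and $G$ are both real, so each of them has the same image in the quartic as its conjugate. These two identifications lower the genus of the quartic to at most $3-2=1$, a contradiction.
\end{proof}

\subsection{Shrinking an oval}

Assume now that $g=1$. The function $s$ has degree three and takes every positive value on $I_\gamma$. So it folds the inner oval two-to-one onto a segment. Glue together the points of the oval at which $s$ takes the same value. This turns $\Gamma_+$ into a disk on which $s$ is still holomorphic, with the same zeros and poles. We identify that disk with the rational model, and rescale $s$ by a positive constant so that $s=s_A$ for some $A>1$.

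Thus $\Gamma_+$ is the upper half-plane slit along an arc $\Sigma\subset C_A$. The point $W$ lies in $C_A\setminus\Sigma$. Since $(1,1)$ is not admissible, we have
\begin{equation}\label{Wdata}
s(W)=s(W_0),\qquad|\lambda(W)|=\lambda(W_0),\qquad\alpha(W)=2\pi/n<\alpha_1.
\end{equation}
The differences $\alpha-\alpha^\circ$, $\beta-\beta^\circ$, $\delta-\delta^\circ$ vanish on $O_0$ and have zero flux. So each has zero mean over the inner oval, with respect to the coordinate $u$ of Section~\ref{ss:ell}.

\begin{proposition}\label{shrink}
We have $A\ge A_n$, and $\Sigma$ lies in one of the sets $|X|\ge1$, $|X|\le1$.
\end{proposition}

\begin{proof}
For $A\ge3$ this is clear from Section~\ref{ss:rat}, so let $A<3$. Write $\Sigma=X([s_1,s_2])$. Applying the reflection $X\mapsto1/\bar X$ if necessary, we may assume that $s(W)>s_2$.

\smallskip\noindent\textbf{Step 1.} We claim that $s_1s_2<1$. Otherwise, by \eqref{valley}, the maximum of $\alpha^\circ$ on $\Sigma$ is attained at $X(s_2)$, and $\alpha^\circ(W)$ is larger still. Then $\alpha-\alpha^\circ$ attains its minimum over the whole annulus at $X(s_2)$. This gives $\alpha(W)>\alpha_1$, contrary to \eqref{Wdata}.

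\smallskip\noindent\textbf{Step 2.} Put $t_*:=\min(s_2,1/s_2)$. For $s_1\le t<t_*$, consider the half-plane slit along $X([t,s_2])$, with its functions $\alpha^t$ and $\lambda_t$. The function $\arg s$ is balanced on this annulus and vanishes on the slit, so Section~\ref{ss:ell} applies. In the corresponding coordinate $u$, let
\[
W=\rho+\ii\eta,\qquad W_0=u_0,\qquad E:=X(t)=\rho_E+\ii H,\qquad X_0(t)=u_E.
\]
Here $0<S_+<u_E<u_0<S_-$. Recall that level sets of $s$ add up to $\varepsilon$ modulo periods. Following $C_A$ from $Z_+$ to $W$, and from $Z_-$ to $E$, we get $2\rho=\pi+\varepsilon-u_0$ and $2\rho_E=\varepsilon-u_E$. Hence
\begin{equation}\label{abel}
Z_+<\rho<\frac\pi2,\qquad\rho-\rho_E=\frac\pi2-\frac{u_0-u_E}2.
\end{equation}

\smallskip\noindent\textbf{Step 3.} The doubles of these annuli form a smooth family of covers of the $s$-sphere, with one moving branch point $t$. We claim the following variational formula of Rauch type \cite{Ra}, in which the derivative is taken at fixed $X$:
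\begin{equation}\label{rauch}
\partial_t\log\lambda_t=\kappa\,\psi(u-\rho_E)+\text{a real constant},\qquad\kappa>0.
\end{equation}
Near $E$ use the local coordinate $\zeta=\sqrt{t-s}$, in which the annulus is $\Re\zeta>0$. Then $\log\lambda_t=c_0+\ii c_1\zeta+O(\zeta^2)$ with real $c_1$. Since $t<t_*$, the maximum of $\alpha^\circ$ on the slit is attained at $E$. So $\alpha^t-\alpha^\circ$ attains its minimum at $E$. As $\alpha^\circ$ is a smooth function of $\zeta^2$, the Hopf lemma gives $c_1>0$.

The left side of \eqref{rauch} is holomorphic in the closed annulus, except for the pole $\ii c_1/2\zeta$ at $E$. It is real on $O_0$ and has constant imaginary part on the inner oval. The function $\psi(u-\rho_E)$ has the same properties, with polar part $1/(u-E)$. Both polar parts have positive imaginary part inside the annulus, so they cancel for some $\kappa>0$. The difference is then holomorphic with locally constant imaginary part on the boundary, hence constant. This proves \eqref{rauch}.

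\smallskip\noindent\textbf{Step 4.} Let $\Lambda(t):=\log\lambda_t(W_0)-\log|\lambda_t(W)|$, so that $\Lambda(s_1)=0$. Normalize $\lambda_t$ as in \eqref{thetas}. Suppose that $\Lambda(t)\le0$. By the first part of Lemma~\ref{rect} we have $\lambda_t(W_0)<1$, that is, $u_0<\pi/2$. Then \eqref{abel} gives $\pi/4<\rho-\rho_E<\pi/2$. By \eqref{rauch} and the second part of the lemma,
\begin{equation}\label{mono}
\partial_t\alpha^t(W)<0.
\end{equation}
If moreover $\Lambda(t)=0$, then the first part of the lemma also gives $u_0>\rho$. So $\rho-\rho_E<u_0-\rho_E<\pi$, and the second part yields
\[
\Lambda'(t)=\kappa\,\bigl(\psi(u_0-\rho_E)-\Re\psi(\rho-\rho_E+\ii\eta)\bigr)<0.
\]
Therefore $\Lambda$ can never become positive. It follows that $u_0<\pi/2$ and \eqref{mono} hold on all of $[s_1,t_*)$.

\smallskip\noindent\textbf{Step 5.} Suppose that $s_2>1$. Then for $t=t_*=1/s_2$ the slit is symmetric under $X\mapsto1/\bar X$, so the point $X=1$ has coordinate $u=\pi/2$. Since $s(W_0)>1$, we get $u_0>\pi/2$ for $t$ near $t_*$, contradicting Step 4. So $s_2\le1$, and $\Sigma$ lies in $|X|\ge1$. As $t\to t_*=s_2$ the slit shrinks to a point, and $\alpha^t\to\alpha^\circ$, because $|\alpha^t-\alpha^\circ|$ is bounded by the oscillation of $\alpha^\circ$ on the slit. By \eqref{mono} and \eqref{valley},
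\[
2\pi/n=\alpha(W)\ge\alpha^\circ(W)\ge\arccos\tfrac{A-1}2,
\]
which means that $A\ge A_n$.
\end{proof}

\subsection{End of proof}

\begin{lemma}\label{trig}
Let $7\le n\le17$. If $\pi/n\le\beta<\delta$ and $\beta+\delta<\pi/2$, then $R(\beta,\delta)<A_n^2$.
\end{lemma}

\begin{proof}
Put $h:=\pi/n$ and $\beta+\delta=2h+y$, where $0<y<\pi/2$. The identity
\[
R(\beta,\delta)=1+\frac{\sin(\beta+\delta)\sin(2\beta+2\delta)}{\sin\beta\sin\delta}
\]
shows that $R(\beta,\delta)\le R(h,h+y)$. With $c=\cot h$, $k=\cot3h$ and $t=\tan y>0$, we have
\[
\frac{R(h,h+y)}{R(h,h)}=\frac{(1+kt)(1+2kt-t^2)}{(1+t^2)(1+ct)}.
\]
This is less than $1$ if and only if $(c-3k)-2(k^2-1)t+(c+k)t^2>0$. Since $k=(c^3-3c)/(3c^2-1)$ and $c^2>3$,
\[
(c-3k)(c+k)=\frac{32c^2(c^2-1)}{(3c^2-1)^2}>3.
\]
On the other hand, the bound $\tan x>x+x^3/3$ gives $0<k\le\cot(3\pi/17)<1.64$, so $(k^2-1)^2<3$. Thus the quadratic has negative discriminant, and it is positive.
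\end{proof}

We can now exclude $g=1$. By Proposition~\ref{shrink} and symmetry, we may assume that $\Sigma$ lies in $|X|\ge1$. By \eqref{RA}, $\beta^\circ<\delta^\circ$ on $\Sigma$, except possibly at one point. The mean of $\beta^\circ$ over the inner oval is $\beta_1=\pi p/n\ge\pi/n$. So at some point of $\Sigma$ we have $\pi/n\le\beta^\circ<\delta^\circ$. Also $\beta^\circ+\delta^\circ=(\pi-\gamma^\circ)/2<\pi/2$ there. Now \eqref{RA} and Lemma~\ref{trig} give
\[
A^2=R(\beta^\circ,\delta^\circ)<A_n^2,
\]
contradicting Proposition~\ref{shrink}. Hence $g=0$, and Theorem~\ref{thmA} is proved.\qed

\end{document}
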